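\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ex}{ex}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{On the number of high rank loci of a polarized variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank of a point with respect to a projective variety is the number of points of the variety needed to span it.
Buczy\'nski, Han, Mella, and Teitler proved that the maximal rank $m$ and the generic rank $g$ of a homogeneous variety satisfy $m\le 2g-1$.
This article replaces the factor $2$ by a small additive term, for every smooth variety of dimension $n\ge4$ embedded by a high power $L^d$ of an ample line bundle.
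We show that $m\le g+g^{3/4}$. For $n\ge7$ we show that $m\le g+\exp(C\sqrt{\log d})$, although $g$ has order $d^n$.
Examples show that for arbitrary homogeneous embeddings the bound $2g-1$ cannot be lowered by more than one.
\end{abstract}

\maketitle

\section{Introduction}

A general binary form of degree $d$ is a sum of about $d/2$ powers of linear forms, while $x^{d-1}y$ requires $d$ of them.
For ternary forms the generic and maximal ranks are about $d^2/6$ and $d^2/4$, see \cite{DP}.
One may ask how large the gap is in higher dimensions.

Let $X\subset\PP^N$ be an irreducible, nondegenerate variety with generic rank $g$ and maximal rank $m$, and let $W_k$ be the closure of the set of points of rank $k$.
Buczy\'nski, Han, Mella, and Teitler \cite{BHMT} proved that the high rank loci form a chain $W_m\subset\dots\subset W_{g+1}$.
They deduced $m\le2g-1$ for homogeneous varieties, improving the bound $m\le 2g$ of Blekherman and Teitler \cite{BT}.
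Recently Buczy\'nski and Micha{\l}ek \cite{BM} showed that $m/g\to1$ for three-way tensors whose dimensions grow in fixed proportions.

Here we fix a smooth variety $X$ of dimension $n$, homogeneous or not, and let the degree $d$ of the embedding grow.
The bounds of \cite{BHMT,BT} allow the chain of high rank loci to have length of order $d^n$.
For $n\ge7$ we prove
\[
 m-g\le\exp\bigl(C\sqrt{\log d}\bigr),
\]
which grows more slowly than every positive power of $d$, see Theorem~\ref{main}.
For $n=4,5,6$ we obtain only the weaker estimate $m-g\le g^{3/4}$. We do not prove that $m-g$ is bounded.

Horrocks' criterion and a degeneration reduce every smooth variety to a small number of Veronese varieties, see Proposition~\ref{pages}.
For those we construct regular cancellations in the sense of \cite{BM}, using the fibers of the map $(x_i)\mapsto(x_i^q)$.
The key step bounds the excess in degree $d$ by the excess in a much smaller degree, see Proposition~\ref{recursion}.

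Section~\ref{examples} gives homogeneous varieties with $m\ge2g-2$, in every dimension $n\ge2$ and for every even $g$.

\section{Background}

We work over $\CC$ and write $D=n+1$.

\subsection{Systems and double points}

A \emph{system} is a finite dimensional space $E$ of regular functions on a smooth irreducible affine variety $U$ of dimension $n$.
A function $f$ is \emph{singular} at $y$ if $f(y)=0$ and $df(y)=0$.
Let $E(-2Y'-Y'')$ be the subspace of functions singular on $Y'$ and vanishing on $Y''$.
Let $\gamma(E)$ be the least size of a set $Y$ with $E(-2Y)=0$.
A general set of that size has the same property. If $E_0$ is a limit of $E$ under rescalings of coordinates, then $\gamma(E)\le\gamma(E_0)$.

Let $S_b$ be the space of forms of degree $b$ in $x_0,\dots,x_n$, viewed as a system on the chart $x_0=1$, and let $N_b=\dim S_b$.

\subsection{Upper bounds for rank}

A \emph{configuration} $Y$ of length $|Y|=r$ consists of points $y_1,\dots,y_r\in U$ with weights $w_i\in\CC$. Define
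\[
 \Phi\colon(\CC\times U)^r\to E^*,\qquad \Phi(Y)(f)=\sum w_if(y_i).
\]
Following \cite{BM}, call $Y$ a \emph{cancellation} if $\Phi(Y)=0$, and \emph{regular} if $\Phi$ is a submersion at $Y$.
If all weights are nonzero, the image of $d\Phi_Y$ is $E(-2Y)^\perp$.
Let $\rho(E)$ be the least length of a regular cancellation.
Using each point twice, with weights $\pm1$, gives $\rho(E)\le2\gamma(E)\le2\dim E$.

\begin{lemma}[{\cite[Lemma 2.1]{BM}}]\label{criterion}
If $U$ is open in $X\subset\PP(E^*)$, then $m\le\rho(E)$.
\end{lemma}
\begin{proof}
The image of $\Phi$ is a cone containing a neighborhood of $0$.
\end{proof}

\subsection{Semistable systems}

Let $\delta(E)\le D$ be the number of conditions that a general double point imposes on $E$.
Call $E$ \emph{semistable} if $D\dim E'\le\delta(E')\dim E$ for every subspace $E'\subseteq E$.

A nonzero $E'\subseteq S_b$ with $\delta(E')=\delta$ defines a rational map whose image has dimension $\delta-1$. So $E'$ restricts injectively to a general $\PP^{\delta-1}$, and
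\begin{equation}\label{small}
 \dim E'\le\binom{b+\delta-1}{\delta-1}.
\end{equation}
In particular, subspaces of $S_b$ whose dimension is at least a fixed positive fraction of $N_b$ are semistable for large $b$.

The next proof is the stationarity argument of Blomenhofer and Casarotti \cite{BC}, who treat irreducible representations.

\begin{lemma}\label{soft}
Suppose $E$ is semistable, or is the irreducible representation given by an ample line bundle on a product of projective spaces.
Then $D\gamma(E)\le\dim E+D^2$, and a general set $Y$ satisfies
\[
 \dim E(-2Y)\le\max\{\dim E-D|Y|,\ D^2\}.
\]
\end{lemma}
\begin{proof}
Let $E_k$ be the subspace singular at $k$ general points, and let $\delta_k=\delta(E_k)$.
This sequence is nonincreasing, and it suffices to show that no value $\delta$ with $0<\delta<D$ is repeated.

Suppose $\delta_k=\delta_{k+1}=\delta$.
Then the space $J(x)$ of $1$-jets of $E_k$ at a general point $x$ is unchanged when another general double point is imposed.
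By symmetry it is unchanged when one of the $k$ points is replaced, so it depends only on $x$.
Let $E'$ consist of the $f\in E$ whose $1$-jet at a general $x$ lies in $J(x)$.
Then $E_k\subseteq E'$ and $\delta(E')=\delta$, so each of the $k$ points imposes exactly $\delta$ conditions on $E'$. Hence
\[
 D\dim E'=D(k\delta+\dim E_k)>\delta(kD+\dim E_k)\ge\delta\dim E.
\]
This contradicts semistability. In the second case $E'$ is a nonzero proper invariant subspace, again a contradiction.
\end{proof}

\section{General Results}

\begin{theorem}\label{main}
Let $X$ be a smooth irreducible projective variety of dimension $n$, with an ample line bundle $L$.
Let $g$ and $m$ be the generic and maximal ranks with respect to $X\subset\PP(H^0(L^d)^*)$.
The following hold for all sufficiently large $d$.
\begin{enumerate}
\item If $n\ge4$, then $m\le g+g^{3/4}$.
\item If $n\ge7$, then $m\le g+\exp(C\sqrt{\log d})$, where $C$ depends only on $n$.
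\end{enumerate}
\end{theorem}

Define the \emph{excess} in degree $d$ and its running maximum by
\[
 \ex(d)=D\rho(S_d)-N_d,\qquad e(d)=\max_{b\le d}\ex(b).
\]
We often use the following form of the implicit function theorem.
If $\Phi_t$ is a holomorphic family of maps and $\Phi_0$ has a zero at which it is a submersion, then so does $\Phi_t$ for small $t$.

\begin{proposition}\label{pages}
For fixed $X$ and $L$ as above,
\[
 D\rho(H^0(L^d))\le h^0(L^d)+O(\log^{2n}d)\,e(d).
\]
\end{proposition}
\begin{proof}
By Serre vanishing and duality there is $k_0$ such that, for $k\ge k_0$, the bundle $L^k$ is very ample and $H^i(L^{\pm k})=0$ for $0<i<n$.
The integers $d+t$ with $|t|<k_0$ have $O(\log d)$ prime factors in total.
So some prime $q\ge k_0$ with $q=O(\log^2d)$ divides none of them.

General sections $f_0,\dots,f_n$ of $L^q$ define a finite flat map $\pi\colon X\to\PP^n$ of degree $\Delta=O(q^n)$.
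No twist of $\pi_*L^d$ has intermediate cohomology.
By Horrocks' criterion \cite{Ho}, $\pi_*L^d=\bigoplus\mathcal O(d_i)$, with $d\ge d_1\ge\dots\ge d_\Delta$.

The functions $z=(f_1/f_0,\dots,f_n/f_0)$ are local coordinates at each of their common zeros $P_1,\dots,P_\Delta$.
Trivialize $L$ on an affine open set $U$ containing these points.
The splitting gives a basis $\{h_iz^\beta:|\beta|\le d_i\}$ of $H^0(L^d)$, where the matrix $(h_i(P_k))$ is invertible.
We may subtract from $h_i$ constant multiples of earlier $h_{i'}$.
After reordering the points, we may therefore assume $h_i(P_k)=0$ for $k<i$ and $h_i(P_i)\ne0$.

For each $k$, take a shortest regular cancellation for $S_{d_k}$, empty if $d_k<0$.
Multiply its points by $t^\Delta$ and its weights by $t^k$, and place it near $P_k$ using the coordinates $z$.
Divide the coordinate of $\Phi$ corresponding to $h_iz^\beta$ by $t^{i+\Delta|\beta|}$.
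As $t\to0$, only the $i$th configuration contributes to this coordinate.
So the limit is the product of the maps $\Phi$ for the $S_{d_i}$, up to nonzero constants.
Hence $\rho(H^0(L^d))\le\sum\rho(S_{d_i})$.
\end{proof}

We have $Dg\ge h^0(L^d)$, and $h^0(L^d)$ has order $d^n$. So Theorem~\ref{main} follows from Lemma~\ref{criterion}, Proposition~\ref{pages}, and Theorem~\ref{veronese} below.

\begin{example}
Theorem~\ref{main} applies to every homogeneous variety $G/P\subset\PP V_{d\lambda}$ of dimension at least $4$, for fixed $\lambda$ and large $d$.
This includes Veronese and Segre--Veronese varieties, Grassmannians, and flag varieties.
\end{example}

We will need two ways of combining cancellations.
The second is a degeneration of the kind used for secant dimensions in \cite{Dr}.

\begin{lemma}\label{combine}
\begin{enumerate}
\item If $Y$ is a cancellation for $E$ with nonzero weights, then $\rho(E)\le|Y|+\rho(E(-2Y))$.
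\item Let $\CC^*$ act on $U$. Suppose $E'$ and $E''$ are invariant systems, and every degree occurring in $E'$ exceeds every degree in $E''$.
Then $\rho(E'\oplus E'')\le\rho(E')+\rho(E'')$, and likewise for $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In local coordinates at $Y$, the maps $(v,Z)\mapsto t^{-1}\Phi(Y+tv)+\Phi(Z)$ tend to $d\Phi_Y(v)+\Phi(Z)$.
If $Z$ is a regular cancellation for $E(-2Y)$, this limit vanishes at some $(v,Z)$ and is a submersion there.

(2) After doubling the degrees, choose an integer $b$ strictly between the two sets of degrees.
In a configuration for $E''$, replace each $(w,y)$ by $(t^{-b}w,t\cdot y)$. Join it to a configuration for $E'$.
Divide each coordinate of $\Phi$ of degree $k<b$ by $t^{k-b}$.
The limit as $t\to0$ is the product of the maps for $E'$ and $E''$.
\end{proof}

Part (2) allows us to cut a monomial system along any rational hyperplane that avoids its exponents.

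\section{Veronese Varieties}

This section is devoted to the following estimate. Implied constants now depend only on $n$.

\begin{theorem}\label{veronese}
If $n\ge4$, then $e(d)=O(d^{7n/10})$.
If $n\ge7$, then $e(d)\le\exp(O(\sqrt{\log d}))$.
\end{theorem}

The first assertion is proved in \S\ref{fibers} and the second in \S\ref{corners}.

\subsection{Exact interpolation}

We begin with a version of the differential Horace method of Alexander and Hirschowitz \cite{AH}.

\begin{lemma}\label{layers}
Let $E_1,E_2$ be systems on a variety of dimension $n-1$, and let $t$ be a new variable. Suppose $Y',Y''$ are disjoint and
\[
 E_1(-2Y'-Y'')=E_2(-Y'-2Y'')=0.
\]
Then, for general numbers $t_y$, no nonzero element of $E_1\oplus tE_2$ is singular at all $(y,t_y)$, $y\in Y'\cup Y''$.

The hypothesis holds for general sets of sizes $k',k''\ge n^2$ if the $E_i$ are semistable, $\dim E_1\le nk'+k''$, and $\dim E_2\le k'+nk''$.
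\end{lemma}
\begin{proof}
The conditions on $f_1+tf_2$ are $f_1(y)=f_2(y)=0$ and $df_1(y)+t_y\,df_2(y)=0$.
Specialize $t_y$ to $0$ on $Y'$ and to $\infty$ on $Y''$.
The last statement follows from Lemma~\ref{soft}, since a general simple point imposes a condition on any nonzero system.
\end{proof}

\begin{lemma}\label{exact}
For $n\ge2$ there is $\mu=\mu(n)$ with the following property.
Suppose $D$ divides $\dim E$, and $E$ surjects onto the $\mu$-jets at a point $p$, with kernel $E_p$.
If $E$ and $E_p$ are semistable, then $D\gamma(E)=\dim E$.
\end{lemma}
\begin{proof}
Impose $\gamma(E_p)$ general double points on $E$.
By Lemma~\ref{soft} they are independent, and the remaining system embeds in the $\mu$-jets with codimension at most $D^2$.
Passing to lowest order terms at $p$, it suffices to treat a subspace $V\subseteq S_\mu$ of codimension at most $D^2$ with $D\mid\dim V$.

Let $V_i$ consist of the elements of $V$ divisible by $x_n^i$, and let $v=\dim V/V_1$. For large $\mu$, both $V_1$ and $V_2$ are semistable.
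Choose $k$ with $\gamma(V_2)\le k<\gamma(V_2)+n$ such that $s=\dim V/D-k$ is congruent to $v$ modulo $n-1$.
By Lemma~\ref{soft}, $k$ general double points are independent on $V_1$.
Impose them on $V$ and pass to lowest order terms in $x_n$.
The result is a system $E_1\oplus x_nE_2$ with $\dim E_1=v$ and $\dim E_2=Ds-v$.
Both dimensions are asymptotic to $\mu^{n-1}/(n-1)!$, so both systems are semistable.
Apply Lemma~\ref{layers} with $k'=(v-s)/(n-1)$ and $k''=s-k'$, which are both asymptotic to $v/D$.
\end{proof}

\subsection{Uniform position}

The regular cancellations of length $r$ for $S_a$ form a smooth variety of dimension $Dr-N_a$.
Given a component $\mathcal Z$ in length $r-1$, let $\mathcal Z^+$ be the component in length $r$ that contains the members of $\mathcal Z$ with a point of weight zero appended.

Call $Y$ \emph{$b$-uniform} if $S_b(-2Y)=0$ and no nonzero form of degree $t\le b/2$ vanishes at $N_t$ points of $Y$. This is an open condition.

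\begin{lemma}\label{uniform}
The component $\mathcal Z^+$ is invariant under permutations of the points.
If $r<N_a$, its general member $Y$ has distinct points and nonzero weights, and satisfies the following.
\begin{enumerate}
\item $Y$ is $b$-uniform whenever $S_b(-2Y)=0$.
\item The evaluations at the points of $Y$ satisfy only one linear relation on $S_a$, up to scale.
\item If $Y=Y'\sqcup Y''$ and $|Y''|\ge Dr-N_a$, then the conditions imposed by $2Y'+Y''$ on $S_a$ satisfy only that relation.
\end{enumerate}
\end{lemma}
\begin{proof}
Put the appended point at $y_i$ and gradually transfer the weight $w_i$ to it.
This path of regular cancellations joins a configuration to its image under the transposition $(i\,r)$. This proves invariance.
Near a member with $w_r=0$ coming from $\mathcal Z$, the pair $(w_r,y_r)$ moves freely, and the other points form a regular configuration.
By symmetry, $Y$ has distinct points and nonzero weights, and no nonzero element of $S_a$ is singular at $r-1$ of its points.

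(1) For $t\le b/2$, no nonzero form of degree $t$ vanishes on $Y$, as one sees by squaring it.
So some $N_t$ points are independent in degree $t$. By symmetry, any $N_t$ points are.

(2) Suppose there is a second relation.
By symmetry, a general relation $\sum\lambda_iw_if(y_i)=0$ then has pairwise distinct $\lambda_i$.
It extends to nearby members of $\mathcal Z^+$.
Differentiating gives $\sum\lambda_iw_i\,df(y_i)\dot y_i=0$ on $\ker d\Phi_Y$, for each $f\in S_a(-Y)$.
So there is a unique $\Theta f\in S_a(-Y)$ with $d(\Theta f)(y_i)=\lambda_i\,df(y_i)$ for all $i$.
An eigenvector of $\Theta$ is singular at $r-1$ points, a contradiction.

(3) Let $T_s\subseteq\ker d\Phi_Y$ be defined by $\dot y_1=\dots=\dot y_s=0$.
If $T_s=T_{s+1}$, then $T_s=T_r$ by symmetry.
Hence $T_s=T_r$ for $s\ge Dr-N_a$.
For $Y''=\{y_1,\dots,y_s\}$, the space $T_s$ is the space of relations in question.
\end{proof}

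\begin{lemma}\label{stable}
Fix $n\ge4$ and $\sigma\ge1$. Suppose $Y$ is $b$-uniform and $D|Y|-N_b=o(b^{n-1})$.
For large $b$, every subspace of bounded codimension in $S_{b+\sigma}(-2Y)$ is semistable.
\end{lemma}
\begin{proof}
Put $F=b^{n-1}/(n-1)!$.
The dimension of $S_{b+\sigma}(-2Y)$ lies between $N_{b+\sigma}-D|Y|$ and $N_{b+\sigma}-N_b$, so it is $(\sigma+o(1))F$.
By \eqref{small}, semistability can fail only if $\sigma=1$ and some subspace $E'$ has $\delta(E')=n$ and $\dim E'\ge(n/D-o(1))F$.

Such an $E'$ is killed by a nonzero homogeneous vector field $\sum P_i\partial_i$, which is not proportional to the Euler field.
After renumbering, the cross product $(x_0,x_1,x_2)\times(P_0,P_1,P_2)$ is nonzero.
Divide it by the greatest common divisor of its entries to get a vector $Q$ of forms of degree $k\ge1$.

A syzygy $\sum_{i=0}^2x_if_i=0$ with $f_i\in E'$ also satisfies $\sum_{i=0}^2P_if_i=0$. So it equals $hQ$ for a form $h$.
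Let $M\subseteq S_{b+1-k}$ be the space of these $h$. Then
\[
 \dim M\ge3\dim E'-\dim S_{b+2}(-2Y)\ge\Bigl(\frac{n-2}{n+1}-o(1)\Bigr)F.
\]
Since $S_b(-2Y)=0$, no nonzero $h\in M$ is divisible by a general linear form $\ell$.
If $k>b/2$, restriction to $\ell=0$ gives $\dim M\le(2^{1-n}+o(1))F$.

If $k\le b/2$, then $Q$ vanishes at fewer than $N_k$ points of $Y$, and $M$ is singular at the others. Thus $\dim S_{k-1}M\le DN_k$.
For a second linear form $\ell'$, the spaces $\ell^i\ell'^{\,k-1-i}M$ are independent. Hence
\[
 \dim M\le DN_k/k\le\bigl(2^{1-n}D/n+o(1)\bigr)F.
\]
Both cases contradict the lower bound when $n\ge4$.
\end{proof}

\subsection{First estimates}

\begin{lemma}\label{rough}
If $n\ge3$, then $\ex(d)=o(d^n)$.
\end{lemma}
\begin{proof}
Consider the monomials with exponents in the cube $[1,2q-1]^n$.
Let $\Lambda\subset\ZZ^n$ be defined by $\beta_1,\beta_2,\beta_3\in q\ZZ$ and $\beta_1+\beta_2+\beta_3\in2q\ZZ$.
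It has index $2q^3$ and misses the cube.
So every orbit of $\operatorname{Hom}(\ZZ^n/\Lambda,\CC^*)$ on the torus is a cancellation, with weights $1$.
A polynomial is singular on an orbit if and only if its component in each coset of $\Lambda$ is singular at one point of the orbit.

Each coset meets the cube within a translate of $T\times[1,2q-1]^{n-3}$, where $T$ consists of four alternate vertices of $\{0,q\}^3$.
Up to a monomial factor and an isogeny, this product gives the system $\mathcal O(1,2q-2,\dots,2q-2)$ on $\PP^3\times(\PP^1)^{n-3}$.
It has $\gamma=1$ if $n=3$, and $\gamma\le4(2q-1)^{n-3}/D+D$ in general, by Lemma~\ref{soft}.
So the cube has $D\rho\le(1+o(1))(2q-1)^n$ as $q\to\infty$.

Now fix a large $q$. By Lemma~\ref{combine}(2), cut the monomials of $S_d$ into translates of the cube and remaining pieces of total size $O_q(d^{n-1})$.
Use $\rho(E)\le2\dim E$ on the latter.
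\end{proof}

\begin{lemma}\label{chain}
Let $n\ge4$. For large $a$ there is an $(a+1)$-uniform cancellation $Y$ for $S_a$, with nonzero weights and $D|Y|\le N_{a+1}+O(a)$.
\end{lemma}
\begin{proof}
In the affine variables $x_1,\dots,x_n$, write $S_b=C_0\oplus\dots\oplus C_b$, with $C_i$ homogeneous of degree $i$.
Substituting $x=t(1,y)$ gives $C_i=t^iT_i$, where $T_i$ consists of the polynomials of degree at most $i$ in $n-1$ variables.

We first construct, for large $b$, a cancellation $Z$ for $C_{b+1}$ that is regular for both $C_b\oplus C_{b+1}$ and $C_{b+1}\oplus C_{b+2}$, and satisfies
\begin{equation}\label{step}
 D|Z|\le\dim C_{b+1}+\dim C_{b+2}+O(1).
\end{equation}
Put $F=\dim T_{b+1}$.
Lemma~\ref{rough}, in dimension $n-1$, gives a cancellation for $T_{b+1}$ as in Lemma~\ref{uniform}, of length $(1+o(1))F/n$.
Split it into nearly equal halves $Y',Y''$.
By Lemma~\ref{uniform}(3), the systems
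\[
 T_{b+2}(-2Y'-Y'')\quad\text{and}\quad T_{b+1}(-Y'-2Y'')
\]
have the expected dimensions up to $1$.
Both dimensions are asymptotic to $\frac{n-1}{2n}F$, so both systems are semistable.
Solve the two inequalities of Lemma~\ref{layers} as equalities, and round $k',k''$ up.
Adding that many general points to $Y'$ and $Y''$ makes both systems zero, and the total length satisfies \eqref{step}.
By regularity, a small perturbation gives the new points nonzero weights and preserves cancellation.
Now lift each $y$ to $t_y(1,y)$ with $t_y$ general, and divide its weight by $t_y^{b+1}$.
Since $T_b\subset T_{b+2}$, Lemma~\ref{layers} gives both regularity statements.

Suppose $Y$ is a cancellation for $S_{b-1}$ that is regular for $S_b$.
As $Y$ and $Z$ vary subject to their stated properties, the values of each on $C_b$ fill a dense open subset of $C_b^*$.
So we may choose them with opposite values there.
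Multiply the points of $Y$ by $t$ and its weights by $t^{-b}$, and join it to $Z$.
For $i\le b$, multiply the coordinates of $\Phi$ on $C_i$ by $t^{b-i}$.
The limit as $t\to0$ is $\Phi(Y)$ on $S_{b-1}$, is $\Phi(Y)+\Phi(Z)$ on $C_b$, and is $\Phi(Z)$ on $C_{b+1}\oplus C_{b+2}$.
It vanishes on $S_{b+1}$ and is a submersion for $S_{b+2}$.

Thus we pass from $b$ to $b+2$, increasing $D|Y|-N_b$ by $O(1)$.
Start in two consecutive fixed degrees with points repeated with weights $\pm1$.
At $b=a+1$, pass to a general member of $\mathcal Z^+$ and use Lemma~\ref{uniform}(1).
\end{proof}

\subsection{Fibers of the power map}\label{fibers}

Fix integers $a,u\ge0$ and $q\ge u+D$, and a primitive $q$th root of unity $\zeta$. Put
\[
 d=q(a+D)-u-D,\qquad s_\sigma=(D-\sigma)q-u-D.
\]
A \emph{class} is a vector $\alpha\in\{0,\dots,q-1\}^D$ with $|\alpha|\equiv d\pmod q$.
It has $|\alpha|=s_\sigma$ for a unique $\sigma\in\{0,\dots,n\}$, called its \emph{level}.
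There are $q^n$ classes, and at most $(u+1)^n$ have level $0$.
Each $f\in S_d$ has a unique expression
\[
 f=\sum_\alpha x^\alpha f_\alpha(x_0^q,\dots,x_n^q),
\]
where $f_\alpha\in S_{a+\sigma}$ if $\alpha$ has level $\sigma$.

The \emph{fiber} over $y\in(\CC^*)^D$ is the set $\{x:x_l^q=y_l\text{ for all }l\}$. On it,
\begin{equation}\label{gradient}
 (x_l\partial_lf)_l=\sum_\alpha x^\alpha\,\nabla_\alpha f_\alpha(y),\qquad
 \nabla_\alpha h=(\alpha_lh+qy_l\partial_lh)_l .
\end{equation}
By Euler's formula, $\nabla_\alpha f_\alpha(y)=0$ exactly when $f_\alpha$ is singular at $y$.
So $f$ is singular along the fiber if and only if every $f_\alpha$ is singular at $y$.

The next lemma uses interpolation on a geometric mesh, as in Lee and Phillips \cite{LP}, specialized to a root of unity.

\begin{lemma}\label{mesh}
Let $1\le\sigma\le n$ and $q-u\le q'\le q$. Put
\[
 \Pi=\ZZ^n\cap\bigl([0,q')\times[0,q)^{n-1}\bigr),\qquad
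 z(k)=(1,\zeta^{k_1},\zeta^{k_1+k_2},\dots,\zeta^{|k|}).
\]
There is a cancellation for $S_{s_\sigma}$ with nonzero weights, supported in $z(\Pi)$, of length at most
\[
 \#\{k\in\Pi:|k|\le s_\sigma\}+(u+1)^n,
\]
such that a form of degree $s_\sigma$ vanishing on its support vanishes on $z(\Pi)$.
\end{lemma}
\begin{proof}
Write $s=s_\sigma$ and $k_0=s-|k|$. First replace $\zeta$ by an indeterminate $t$.
For $k_0,\dots,k_n\ge0$, the forms
\[
 \prod_{l=0}^{k_0-1}(t^sx_0-t^lx_n)\ \prod_{i=1}^n\prod_{l=0}^{k_i-1}(x_i-t^lx_{i-1})
\]
are, up to scalars, a Lagrange basis of $S_s$ for the points $z(k)$.
Evaluating them at $z(K)$, for $K\in\Pi$ and $K_0=s-|K|$, gives
\begin{equation}\label{lagrange}
 f(z(K))=\sum_{0\le k\le K,\ |k|\le s}t^{\nu(K,k)}\prod_{i=0}^n\binom{K_i}{k_i}_{\!t}\ f(z(k)).
\end{equation}
Here $\nu(K,k)\in\ZZ$, and the Gaussian binomials are Laurent polynomials in $t$.
So we may set $t=\zeta$. This shows that the points with $k\in\Pi$ and $|k|\le s$ determine $f$ on $z(\Pi)$.

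There are at most $(u+1)^n$ vectors $K\in\Pi$ with $|K|=n(q-1)-u$. Every $k\in\Pi$ with $|k|\le s$ lies below one of them.
For such $K$ all coefficients in \eqref{lagrange} are nonzero at $\zeta$.
For the factors with $i\ge1$ this holds because $K_i<q$.
Since $K_0=(1-\sigma)q-1$, the remaining factor is a signed power of $t$ times
\[
 \prod_{l=1}^{k_0}\frac{1-t^{(\sigma-1)q+l}}{1-t^l},
\]
and each of these fractions has a nonzero limit at $\zeta$.
A general linear combination of these relations is the required cancellation.
\end{proof}

We use two kinds of configurations, called \emph{blocks}.

For the block of level $0$, choose a class $\chi$ of level $0$ and a configuration $Y$ in the torus.
Over each $y\in Y$, take one vector $x$ for each of the $q^n$ projective points of the fiber, with weight $w_yx^{-\chi}$.
Its value on $f$ is $q^n\sum w_yf_\chi(y)$.

For a block of level $\sigma\ge1$ over $y$, multiply the points of Lemma~\ref{mesh} coordinatewise by a point $\eta$ of the fiber.
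Suppose $f$ has no components of level below $\sigma$.
On the fiber, $f$ and each $x_l\partial_lf$ then agree with forms of degree $s_\sigma$.
So the block annihilates $f$. Moreover, if $f$ is singular on the block, then it is singular on all of $\eta\cdot z(\Pi)$.
When $q'=q$ this is the whole projective fiber, and $\#\{k\in\Pi:|k|\le s_\sigma\}$ is the number of classes of level at least $\sigma$.

\begin{proposition}\label{power}
For $n\ge4$ and large $a$,
\[
 \ex(d)=O\bigl(q^na+(u+1)^na^{n-1}\bigr).
\]
\end{proposition}
\begin{proof}
Take $Y$ from Lemma~\ref{chain}, in general coordinates.
By Lemmas~\ref{soft} and~\ref{stable}, adding general points gives sets $Y=Y_0=Y_1\subseteq\dots\subseteq Y_n$ with $S_{a+\sigma}(-2Y_\sigma)=0$, and with $D|Y_\sigma|\le N_{a+\sigma}+O(a)$ for $\sigma\ge1$.
Use the block of level $0$ over $Y$, and then a block of level $\sigma$ with $q'=q$ over each point of $Y_\sigma\setminus Y_{\sigma-1}$.

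Inductively, a form singular on all blocks of level at most $\sigma$ has no components of level at most $\sigma$.
So Lemma~\ref{combine}(1) applies at each step.
The total length is at most the sum of $|Y_\sigma|$ over all classes, with $\sigma$ the level of the class, plus $(u+1)^n|Y_n\setminus Y|$.
Both $D|Y|-N_a$ and $|Y_n\setminus Y|$ are $O(a^{n-1})$. The estimate follows.
\end{proof}

Given a large $d$, take $a=\lceil d^{n/(3n-2)}\rceil$ and $q=\lceil(d+D)/(a+D)\rceil$, so that $u<a+D$.
We get $\ex(d)=O(d^{n(2n-1)/(3n-2)})$, which proves the first assertion of Theorem~\ref{veronese}.

Taking instead $u=0$ and $q=D!\,\lceil a^{1-2/n}\rceil$ gives a sequence of degrees $d$, with bounded successive ratios, such that
\[
 D!\mid d+D,\qquad \ex(d)=O(d^{n/2}).
\]
Call these degrees \emph{admissible}.

\subsection{Relations in the next degree}

From now on $n\ge7$, so that $n/2<n-3$, and $a$ is a large admissible degree.
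Put $c=D!-n$ and $\nu=\max\{c+2,\mu+1\}$, with $\mu$ as in Lemma~\ref{exact}.
Let $V\subset S_{a+1}$ consist of the forms of order at least $\nu$ at $n+2$ general points.
Representing the points of $Y$ by vectors, put
\[
 K(Y)=\Bigl\{(v_i)\in(\CC^D)^r:\sum\partial_{v_i}f(y_i)=0\text{ for all }f\in V\Bigr\}.
\]
If $Y$ is a cancellation for $S_a$, then $K(Y)$ contains the \emph{constant relations} $v_i=w_i\xi$, for $\xi\in\CC^D$.

\begin{proposition}\label{relations}
There is an $a$-uniform cancellation $Y$ for $S_a$, with nonzero weights and $D|Y|-N_a=O(a^{n/2})$, that has only constant relations.
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $Y$ be $a$-uniform with $D|Y|-N_a=O(a^{n/2})$, and put $E=V(-2Y)$.
Call $x\in\PP^n$ \emph{good} if $2x$ imposes $D$ conditions on $E$, and the Hessians at $x$ of the elements of $E(-2x)$ have common kernel $\CC x$.
We claim that the other points form a set of codimension at least $2$.

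Any hyperplane $H$ contains at most $n$ points of $Y$, and $S_a(-2Y)=0$.
So the restriction map from $E$ to $H$ has a kernel of dimension at most $nD$.
Hence $E|_H$ has codimension $O(a^{n/2})$ among the forms of degree $a+1$ on $H$.

Suppose $E|_H$ fails to surject onto the $2$-jets of $H$ along a variety of dimension $n-3$.
That variety contains $\binom{t+n-3}{n-3}$ points independent in degree $t=\lfloor(a-1)/3\rfloor$.
Cubes of their interpolating forms show that their $2$-jets are independent in degree $a+1$.
Each point therefore contributes to the codimension of $E|_H$. This is impossible since $n/2<n-3$.

So the pairs $(x,H)$ at which surjectivity fails form a set of dimension at most $2n-4$.
If $x$ is not good, surjectivity fails for all $H$ containing a suitable line through $x$.
This is clear for the first condition.
For the second, surjectivity would make the Hessians of $E(-2x)$ span a space of codimension at most $1$ among the quadrics on $T_xH$, and such a space has no common kernel.
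These $H$ form a $\PP^{n-2}$, which proves the claim.

\emph{Step 2.} Start from a component of shortest regular cancellations and repeatedly apply $\mathcal Z\mapsto\mathcal Z^+$.
The generic dimension of $K(Y)$ is initially $O(a^{n/2})$.
It never increases, since appending a good point leaves $K(Y)$ unchanged.
So within $O(a^{n/2})$ steps it takes the same value on three consecutive components.
Let $Y$ be general in the middle one.

Near a general member of the preceding component with a good point appended, $V(-2Y)$ has constant dimension.
So the Hessians of $E=V(-2Y)$ at the last point $y_r$ have common kernel $\CC y_r$.
By symmetry the same holds at each $y_i$.

\emph{Step 3.} Let $(v_i)\in K(Y)$, and write $H_f$ for the Hessian of $f$.
Differentiating the relation along the component gives $\sum H_f(y_i)(v_i,\dot y_i)=0$ on $\ker d\Phi_Y$, for $f\in E$.
So there is a unique $\Theta f\in S_a$ with
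\begin{equation}\label{theta}
 \sum H_f(y_i)(v_i,\dot y_i)=d\Phi_Y(\dot w,\dot y)(\Theta f)
 \quad\text{for all }(\dot w,\dot y).
\end{equation}
Append a good point $x$ of weight zero. Deform in the next component, keeping $x$ fixed while its weight grows at unit speed.
The relation deforms too, because $\dim K$ is locally constant.
For $f\in E(-2x)$, its derivative says that the left side of \eqref{theta} vanishes. The right side is $-\Theta f(x)$.
Hence there is a unique vector $\xi(x)$ with $\Theta f(x)=\partial_{\xi(x)}f(x)$ for all $f\in E$.

The coordinates of $\xi$ are homogeneous of degree $0$ and regular at the good points. By Step 1 they are constant.
Subtracting a constant relation, we may assume $\Theta=0$.
By \eqref{theta} and Step 2, we then have $v_i\in\CC y_i$ for every $i$.

It remains to see that the simple points of $Y$ are independent on $V$.
They are independent on $S_{a+1}$. Indeed, multiplying a relation by a suitable linear form would give a nonzero relation on $S_a$ that omits a point, contrary to Lemma~\ref{uniform}(2).
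Next, suppose a subspace of $S_{a+1}$ fails to surject onto $\nu$-jets at a general point. Then it satisfies a nonzero linear differential equation of order at most $\nu$.
Its lowest order terms at a general point are killed by the principal symbol, so it has dimension $O(a^{n-1})$.
But $\dim S_{a+1}(-Y)$ has order $a^n$.
So the $n+2$ general multiple points impose independent conditions on $S_{a+1}(-Y)$, as required.
\end{proof}

\subsection{Removing the corners}\label{corners}

The constant relations would cause a loss in every class of level $1$. We eliminate them by truncating the monomials.
Put $h=a-c$. For $I\subseteq\{0,\dots,n\}$, let $V_{\sigma,I}\subset S_{a+\sigma}$ be spanned by the $x^\beta$ with $\beta_i\le h$ for $i\in I$ and $\beta_i<h$ for $i\notin I$. Then
\[
 \dim V_{\sigma,I}=N_{a+\sigma}-DN_{c+\sigma}+|I|J_\sigma,\qquad
 J_\sigma=\binom{D!+\sigma-1}{n-1}.
\]
Modulo $D$ we have $N_{a+\sigma}\equiv\binom{\sigma-1}{n}=0$ for $1\le\sigma\le n$, and $J_\sigma\equiv\binom{\sigma-1}{n-1}=0$ for $1\le\sigma<n$.
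So $D$ divides $\dim V_{\sigma,I}$ whenever $1\le\sigma<|I|$.

\begin{lemma}\label{base}
There is a cancellation $Y$ for $V_{0,\emptyset}$ in the torus, with nonzero weights, $S_a(-2Y)=0$, and $D|Y|-N_a=O(a^{n/2})$, such that
\[
 D|Y|+D\gamma(V_{\sigma,I}(-2Y))=\dim V_{\sigma,I}\qquad\text{for }1\le\sigma<|I|.
\]
\end{lemma}
\begin{proof}
Take $Y$ from Proposition~\ref{relations}.
Choose coordinates in which the $n+2$ general points are the coordinate points and $p=(1:\dots:1)$. By generality $Y$ lies in the torus.
Let $\phi\in S_a^*$ be the sum of the coefficients of the monomials $x_i^hx_{i+1}^c$, with indices modulo $D$.
Perturb $Y$ so that $\Phi(Y)=t\phi$ for a small $t\ne0$. Then $Y$ is a cancellation for $V_{0,\emptyset}$, and it is still $a$-uniform.
Since $\phi(\partial_\xi f)=0$ for $f\in V$, the constant relations persist. By semicontinuity there are no others.

Let $|I|=2$, and let $V'\supseteq V$ consist of the elements of $V_{1,I}$ with zero $\mu$-jet at $p$.
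For $i\in I$ and $l\ne i$, the coefficients of the monomials $x_lx_i^hx_{i+1}^c$ are independent on $V'$.
So $\phi\circ\partial_\xi$ vanishes on $V'$ only if $\xi_l=0$ for all such $l$, that is, only if $\xi=0$.
Thus $2Y$ and the $\mu$-jet at $p$ impose independent conditions on $V_{1,I}$.
The same holds on every $V_{\sigma,I}$ with $1\le\sigma<|I|$, since it contains a monomial multiple of some $V_{1,I'}$ with $|I'|=2$.
Now apply Lemmas~\ref{stable} and~\ref{exact} to $V_{\sigma,I}(-2Y)$.
\end{proof}

\begin{proposition}\label{recursion}
In the notation of \S\ref{fibers}, suppose $a$ is large and admissible, $u\ge2$, and $\gcd(q,D!)=1$. Then
\[
 \ex(d)\le D\,e((c+D)q)+O(u^na^n).
\]
\end{proposition}
\begin{proof}
Let $\chi$ be the class of level $0$ with $\chi_2=q-2$, $\chi_3=q-u$, and $\chi_i=q-1$ otherwise.
Let $A\subset S_d$ be spanned by the monomials whose $i$th exponent is less than $qh+\chi_i$ for all $i$.
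The other monomials form $D$ disjoint corners, each a monomial multiple of some $S_b$ with $b\le(c+D)q$.
By Lemma~\ref{combine}(2), it suffices to prove
\begin{equation}\label{goal}
 D\rho(A)\le\dim A+O(u^na^n).
\end{equation}

For a class $\alpha$ of level $\sigma$, put $I(\alpha)=\{i:\alpha_i<\chi_i\}$ and $V_\alpha=V_{\sigma,I(\alpha)}$.
Then $f\in A$ if and only if $f_\alpha\in V_\alpha$ for all $\alpha$.
Since $\sum(\chi_i-\alpha_i)=\sigma q$, we have $|I(\alpha)|>\sigma$ when $\sigma\ge1$.

\emph{The base points.}
Give the points of $Y$ from Lemma~\ref{base} level $0$.
Add general points of levels $1,\dots,n$, some of which carry a \emph{type} $i\in\{0,\dots,n\}$.
For $1\le\sigma<n$, arrange that the points of level at most $\sigma$ consist of $J_\sigma/D$ points of each type and $\dim V_{\sigma,\emptyset}/D$ untyped points, including $Y$.
At level $n$, add untyped points until the total is $\dim V_{n,\{0,\dots,n\}}/D$.

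Call a point \emph{active} for $\alpha$ if its level is at most that of $\alpha$, and it is untyped or has its type in $I(\alpha)$.
By Lemma~\ref{base}, for every $\alpha$ of positive level,
\begin{equation}\label{iso}
 \nabla_\alpha\colon V_\alpha\longrightarrow\bigoplus_{y\text{ active}}\CC^D
 \quad\text{is an isomorphism.}
\end{equation}

\emph{The blocks.}
Over $Y$ use the block of level $0$ for $\chi$. It annihilates $A$, because $V_\chi=V_{0,\emptyset}$.
Over each other point use a block of its level, chosen as follows.
For an untyped point take $q'=q$. For types $0$ and $1$ take $q'=q-1$.
For type $i\ge2$ take $q'=\chi_i$, and interchange $x_1$ and $x_i$ in Lemma~\ref{mesh}.

The length of each such block is at most $(u+1)^n$ plus the number of classes for which its base point is active.
There are $O(a^n)$ base points. By \eqref{iso}, the total length is at most $\dim A/D+O(u^na^n)$.
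So \eqref{goal} follows from Lemma~\ref{combine}(1) once we prove the following claim.

\emph{Claim.} For general choices of the lifts $\eta$, if $f\in A$ is singular on all blocks of level at most $\sigma$, then $f_\alpha=0$ for all $\alpha$ of level at most $\sigma$.

For $\sigma=0$ this holds because $S_a(-2Y)=0$. Assume it below $\sigma\ge1$, and consider only base points of level at most $\sigma$.
Every $f_\alpha$ is singular at the untyped points.

Let $y$ have type $i$, reading $i=1$ for type $0$.
The polynomials on the right of \eqref{gradient} vanish on the reduced set
\[
 x_l^q=y_l\ \ (l\ne i),\qquad
 G:=\prod_{k=0}^{q'-1}\bigl(x_i-\zeta^k(\eta_i/\eta_0)x_0\bigr)=0.
\]
The top degree parts of these equations form a regular sequence. Taking top degree parts therefore gives, coordinatewise,
\begin{equation}\label{ideal}
 \sum_{|\alpha|=s_\sigma}x^\alpha\,\nabla_\alpha f_\alpha(y)\in(G,\ x_l^q:l\ne i).
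\end{equation}

Suppose some $f_\alpha$ of level $\sigma$ is nonzero, and choose one with $\alpha_2+\dots+\alpha_n$ maximal.
Consider the \emph{row} of classes of level $\sigma$ with these same $\alpha_2,\dots,\alpha_n$. On it $b=\alpha_0+\alpha_1$ is constant.
The polynomial $G$ is monic in $x_i$ of degree $q'$.
So \eqref{ideal} and maximality show that each $f_\alpha$ in the row is singular at its active points of type $i\ge2$.

For types $0$ and $1$ we have $(x_1-\lambda_yx_0)G=x_1^q-\lambda_y^qx_0^q$, where $\lambda_y=\zeta^{-1}\eta_1/\eta_0$.
Modulo $(x_0^q,x_1^q)$, the binary multiples of $G$ of degree $b$ are therefore zero if $b<q-1$, and are spanned by $x_0^{b-q+1}G$ otherwise.
So along the row,
\begin{equation}\label{row}
 \nabla_\alpha f_\alpha(y)=\lambda_y^{\alpha_0}z_y
\end{equation}
for a vector $z_y$, which is zero if $b<q-1$.
If $b<q-1$, then \eqref{iso} shows that the row vanishes.
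The same holds if $b=2q-2$, since then types $0$ and $1$ are inactive.

Otherwise let $\alpha'$ and $\alpha''$ be the ends of the row, with $\alpha'_0=\alpha''_1=q-1$, and put $k=2q-2-b$, so that $0<k<q$.
Among types $0$ and $1$, only type $1$ is active for $\alpha'$, and only type $0$ for $\alpha''$.
By \eqref{iso}, the functions $f_{\alpha'}$ and $f_{\alpha''}$ are parametrized by their jets at the points of type $1$ and type $0$, respectively.
Then \eqref{row} gives the square linear system
\[
 \nabla_{\alpha'}f_{\alpha'}(y)=t_y\,\nabla_{\alpha''}f_{\alpha''}(y),\qquad t_y=\lambda_y^k,
\]
with $y$ running over the points of types $0$ and $1$.

Its determinant has degree at most $D$ in each $t_y$.
It is a nonzero polynomial, as one sees by taking $t_y=0$ on type $1$ and $t_y=1$ on type $0$.
As the lift of a fixed $y$ varies, $\lambda_y^k$ takes $q/\gcd(q,k)>D$ values.
So the determinant is nonzero for some choice of lifts.
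Having only the zero solution is an open condition on the irreducible variety of all lifts, so general lifts work for all rows at once.
Hence every $z_y$ is zero, and the row vanishes by \eqref{iso}. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{veronese}]
Only the second assertion remains.
Fix a large admissible $a$.
Given $d$, choose the least $q\equiv1\pmod{D!}$ with $u=q(a+D)-D-d\ge2$. Then $u=O(a)$.
If $d\ge C_1a^2$, for a suitable constant $C_1$, then $u+D\le q\le2d/a$ and Proposition~\ref{recursion} applies.
For smaller $d$ we have $\ex(d)=O(N_d)=O(a^{2n})$. So for all $d$,
\[
 e(d)\le D\,e(C_2d/a)+O(a^{2n}),\qquad C_2=2(c+D).
\]
Iterating gives $e(d)\le D^{O(\log d/\log a)}\cdot O(a^{2n})$.
Finally, choose an admissible $a$ within a bounded factor of $\exp(\sqrt{\log d})$.
\end{proof}

\section{Products of a line and a quadric}\label{examples}

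In Theorem~\ref{main} the embedding becomes large in every direction. The next example shows that large generic rank and large dimension are not enough.
For $n=2$ it is a monomial on $\PP^1\times\PP^1$; ranks of such monomials are studied in \cite{Ga}.

\begin{proposition}
Let $Q\subset\PP^n$ be a smooth quadric, with $n\ge2$, and let $d$ be odd.
For $X=\PP^1\times Q$ embedded by $\mathcal O(d,1)$, we have $g=d+1$ and $m\ge2g-2$.
\end{proposition}
\begin{proof}
Counting dimensions gives $g\ge d+1$.
By Lemma~\ref{combine}(2), cut the system into $(d+1)/2$ copies of the case $d=1$.
Each has $\gamma=2$, by Lemma~\ref{layers} with $Y'$ and $Y''$ single general points. So $g=d+1$ by Terracini's lemma.

Write $Q$ also for the quadratic form, and choose $w$ with $Q(w)\ne0$.
Suppose $x^{d-1}y\otimes w$ is a sum of $r$ points of the cone over $X$.
Choose a coordinate $z$ on $\PP^1$ in which $x^d$ lies at $0$ and no summand lies at infinity.
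The decomposition then gives isotropic vectors $v_i$ and scalars $z_i,\lambda$ with
\[
 R(z)=\sum_{i=1}^r\frac{v_i}{z-z_i}-\frac{w}{z^2}-\frac{\lambda w}{z}=O(z^{-d-2})
 \quad\text{as }z\to\infty.
\]
The function $Q(R(z))$ has a pole of order $4$ at $0$.
Since the $v_i$ are isotropic, its other poles have total order at most $r$.
It vanishes to order at least $2d+4$ at infinity. Hence $r\ge2d=2g-2$.
\end{proof}

\end{document}
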